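\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\EE}[1]{\mathbb E\left[#1\right]}
\newcommand{\PP}[1]{\mathbb P\left[#1\right]}
\newcommand{\ind}{\mathbf 1}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}

\title{Sharp conditions for FDR control on partial conjunction hypotheses,
with applications to meta-analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groups containing at least $u$ signals are commonly identified by combining
the $p$-values within each group and applying the Benjamini--Hochberg (BH)
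procedure to the combinations. Bogomolov (2023) proved that this controls the
false discovery rate (FDR) under three forms of positive dependence, for
particular combining methods. We extend all three results. Under independence
within groups, we obtain the sharp FDR bound for every monotone combining
function, and a necessary and sufficient condition for FDR control. In the
other two settings, we show that a homogeneous combining function gives FDR
control as soon as it gives a valid single test. For meta-analysis of
independent, positively dependent studies, we classify the power means: BH
applied to the exact $p$-values of the mean of order $r$ always controls the
FDR if and only if $r\le-2$ or $r\ge0$. Thus control can fail for the harmonic
mean. It can also fail for the Cauchy combination and for higher criticism.
Finally, we give an exact, symmetric and monotone combination of two studies
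for which the FDR of BH can be arbitrarily close to one, at every nominal level.
\end{abstract}

\section{Introduction}\label{sec-intro}
The unit of discovery in a large study is often a group of hypotheses: a brain
location examined in several tasks, or a genetic variant examined in several
cohorts. For a group of $n$ hypotheses, Benjamini and Heller \cite{BH08}
proposed testing the \emph{partial conjunction} null hypothesis
$$H_0^{u/n}:\ \text{fewer than $u$ of the $n$ null hypotheses are false.}$$
When the members of the group come from different studies, $u=1$ corresponds
to meta-analysis and $u\ge2$ to replicability analysis \cite{BHY09}. With many
groups, one computes a combined $p$-value for each, and passes these to the BH
procedure \cite{BH95} or to a weighted version of it. The usual guarantee for
BH rests on the following property.

\begin{definition}[PRDS, \cite{BY01}]
A random vector $\bm X$ is PRDS with respect to its coordinate $X_i$ if
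$x\mapsto\PP{\bm X\in D\mid X_i=x}$ is non-decreasing for every non-decreasing
set $D$.
\end{definition}

Combined $p$-values need not inherit this property from the elementary ones,
so combining methods have been treated one at a time. Benjamini and Heller
\cite{BH08} handled Fisher's and Stouffer's methods through Efron's theorem
\cite{Efron} on sums of variables with log-concave densities. Ramdas et al.\
\cite{pfilter} handled Simes' method. The main theorem of Bogomolov
\cite[Theorem 3.1]{B} gives weighted FDR control for self-consistent
procedures in three settings: (1) overall positive dependence, with Simes'
method or more conservative ones; (2) independence within groups and
conditional positive dependence across groups, with adaptive versions of Simes'
method; (3) arbitrary dependence within groups and positive dependence across
groups, with Bonferroni's method. For overlapping groups of independent
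$p$-values, Loper et al.\ \cite{Loper} and Bogomolov and Nandi \cite{BN}
covered sums with log-concave densities, as well as single order statistics.

All these conditions are sufficient ones. To our knowledge, no necessary
condition was available, and it was not known whether validity and
monotonicity of the combination are already enough. The discussion in \cite{B}
asks in particular about the methods of Pearson, Tippett, and Vovk and Wang
\cite{VW}, the harmonic mean \cite{Wilson}, and higher criticism \cite{DJ}.
Our contributions are as follows.

In setting (2), we attach to every monotone combining function an
\emph{inflation factor}, defined by an optimization over the unit cube. We show
that it is exactly the worst-case ratio of the FDR to its usual bound. For
exactly calibrated functions, we characterize when the factor equals one, and
show that otherwise unweighted BH exceeds its nominal level in a model where
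all hypotheses are null. In settings (1) and (3), we replace Simes' and
Bonferroni's methods by all homogeneous functions which are valid for a single
group under the relevant dependence. In setting (3) these include the methods
of Vovk and Wang.

We then apply the characterization. On the positive side, log-concave densities
can be weakened to increasing failure rates, single order statistics can be
replaced by weighted products of order statistics, and the null $p$-values need
not be uniform. For power means, control holds exactly when the order lies
outside $(-2,0)$. The orders $r\le-2$ correspond to summands with infinite
mean, to which Efron's theorem does not apply. On the negative side, the
harmonic mean, the Cauchy combination \cite{LX} and higher criticism fail
already in a meta-analysis of two features, although their inflation factors
tend to one as the level tends to zero. For general monotone combinations, no
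FDR bound below one is possible.

Section \ref{sec-agg} introduces the combining functions. Section \ref{sec-mult}
contains the main results, and Section \ref{sec-meta} treats meta-analysis.
The key lemmas are stated in Section \ref{sec-lemmas}, and open questions are
discussed in Section \ref{sec-disc}. Proofs are collected in the Appendix.

\begin{remark}
Vectors are in bold, monotonicity is coordinatewise, and all sets and functions
are Borel. A set is non-decreasing or non-increasing if its indicator is. A
ratio with zero denominator is read as zero. We write
$x_{(1)}\le\dots\le x_{(k)}$ for the ordered coordinates of $\bm x$, and
$\bm U=(U_1,\dots,U_k)$ for independent $U(0,1)$ variables. Results of \cite{B}
are numbered as in its arXiv version.
\end{remark}

\section{Aggregate-level testing of a single group}\label{sec-agg}
\subsection{Combining functions for the global null}
A \emph{combining function} is a non-decreasing map
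$\varphi:[0,1]^k\to[0,\infty]$. It is \emph{valid} for a class of distributions
if $\PP{\varphi(\bm p)\le t}\le t$ for all $t>0$ and all distributions of
$\bm p$ in the class. It is \emph{exact} if $\varphi(\bm U)$ is $U(0,1)$.

If $T$ is a non-increasing statistic on $(0,1)^k$ and $T(\bm U)$ has a continuous
distribution, its \emph{exact $p$-value} is
$\varphi(\bm x)=\PP{T(\bm U)\ge T(\bm x)}$. We extend it to the boundary of the
cube in any way that keeps it non-decreasing, and symmetric if $T$ is. We
consider in particular:
\begin{itemize}
\item The \emph{power mean method} of order $r\in[-\infty,\infty]$, with
$T=-(k^{-1}\sum_jx_j^r)^{1/r}$, understood as a limit for $r=0,\pm\infty$.
The orders $-\infty$, $-1$ and $0$ give Tippett's method, the exactly
calibrated harmonic mean, and Fisher's method.
\item The \emph{Cauchy combination}, with $T=\sum_j\cot(\pi x_j)$.
\item \emph{Higher criticism}, with
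$T=\max_{1\le i\le k}\sqrt k\,(i/k-x_{(i)})/\sqrt{x_{(i)}(1-x_{(i)})}$.
\end{itemize}
The following quantity measures how a combining function behaves when the
testing level is allowed to grow as the $p$-values decrease.

\begin{definition}\label{def-kappa}
For $\tau>0$, the inflation factor of $\varphi$ up to level $\tau$ is
\begin{equation}\label{kappa}
\kappa_\tau(\varphi)=\sup_f\,
\EE{\frac{\ind\{\varphi(\bm U)\le f(\bm U)\}}{f(\bm U)}},
\end{equation}
where $f$ ranges over the non-increasing functions $[0,1]^k\to[0,\tau]$ with
finitely many values. Put $\kappa(\varphi)=\sup_\tau\kappa_\tau(\varphi)$. We
call $\varphi$ \textbf{safe} if $\kappa(\varphi)\le1$.
\end{definition}

The expectation in (\ref{kappa}) is the one in the dependency control condition
of Blanchard and Roquain \cite{BR08}. If $\varphi$ is exact, constant functions
$f$ show that $\kappa_\tau(\varphi)\ge1$, and replacing $f$ by $\min(f,1)$ shows
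that $\kappa(\varphi)=\kappa_1(\varphi)$.

For dependent $p$-values we use two classes of distributions on $[0,1]^k$. The
class $\mathcal A_k$ (arbitrary dependence) consists of those with
$\PP{p_j\le t}\le t$ for all $j$ and $t$. The class $\mathcal D_k$ consists of
those for which
\begin{equation}\label{DC}
\EE{\frac{\ind\{p_j\le F(\bm p)\}}{F(\bm p)}}\le1
\end{equation}
for all $j$ and all non-increasing $F$ with values in $[0,\infty)$. Inequality
(\ref{DC}) holds whenever $p_j$ is a valid $p$-value and $\bm p$ is PRDS with
respect to $p_j$; see \cite{BR08} and \cite[Lemma 1(b)]{pfilter}.

\begin{definition}
A combining function $\psi$ is \textbf{star-shaped} if
$\psi(c\bm x)\le c\,\psi(\bm x)$ for all $\bm x$ and all $c\in(0,1]$.
\end{definition}

Functions homogeneous of degree one are star-shaped. Those valid for
$\mathcal A_k$ include Bonferroni's $kx_{(1)}$, R\"uger's $kx_{(i)}/i$, Hommel's
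function, twice the arithmetic mean, $e$ times the geometric mean, and, for
$k\ge3$, $e\log k$ times the harmonic mean \cite{VW,VWW}.

Simes' function $\psi_S(\bm x)=\min_ikx_{(i)}/i$ is valid for $\mathcal D_k$.
Indeed, let $R$ be the largest $i$ with $x_{(i)}\le it/k$, or zero if there is
none. Then $\ind\{\psi_S\le t\}\le\sum_j\ind\{x_j\le tR/k\}/R$, and (\ref{DC})
applies with $F=tR/k$. Not every function valid for $\mathcal D_k$ is dominated
by Simes' function. For example, $\psi=\max\{3x_{(1)}/2,\,3x_{(2)}/4\}$ is
smaller than $\psi_S$ at $(z,2z)$. It is valid for $\mathcal D_2$ because, with
$a=2t/3$ and $F=a+a\ind\{x_2\le a\}$,
$$\ind\{\psi\le t\}\le\tfrac12\ind\{x_2\le a\}+a\,\ind\{x_1\le F\}/F.$$

\subsection{Partial conjunction $p$-values}
For a group of $n$ hypotheses put $k=n-u+1$. Following \cite{BH08}, we test
$H_0^{u/n}$ with
\begin{equation}\label{PC}
P^{u/n}=\max_{|A|=k}\varphi_A(\bm p_A),
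\end{equation}
where $A$ ranges over subsets of the group and each $\varphi_A$ is a combining
function. If all $\varphi_A$ equal one symmetric function, this is that function
applied to the $k$ largest $p$-values. Under $H_0^{u/n}$, at least one of the
sets $A$ contains only true null hypotheses.

\section{Multiple testing of partial conjunction hypotheses}\label{sec-mult}
\subsection{Preliminaries}
Let $\bm p\in[0,1]^M$ be the elementary $p$-values, with $\PP{p_j\le t}\le t$
for every true null $j$. They are partitioned into $G$ groups, and $\bm p^{-g}$
denotes those outside group $g$. Group $g$ has size $n_g$, parameter $u_g$, and
a $p$-value $P_g$ of the form (\ref{PC}). Let $\cG_0$ be the set of groups whose
partial conjunction null is true.

The groups carry positive prior weights $w_g$ and penalty weights $v_g$, with
$\sum_gv_gw_g=G$. For a rejection set $\cR=\cR(P_1,\dots,P_G)$, write
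$|\cR|_v=\sum_{g\in\cR}v_g$ and $\FDR_v=\EE{|\cR\cap\cG_0|_v/|\cR|_v}$. A
procedure is
\begin{itemize}
\item \emph{self-consistent} at level $\alpha$ if
$P_g\le\alpha w_g|\cR|_v/G$ for all $g\in\cR$;
\item \emph{non-increasing} if $|\cR|_v$ is non-increasing in $(P_1,\dots,P_G)$;
\item \emph{concordant} if, for each $g$, on the event $g\in\cR$ the volume
$|\cR|_v$ equals a non-increasing, finitely valued function of $(P_h)_{h\ne g}$.
\end{itemize}
The first two notions are from \cite{BR08}. The third is implied by ``stable
and concordant'' in \cite{B}. The weighted BH procedure, which rejects the
largest self-consistent set, has all three properties \cite{B}. The threshold
for group $g$ never exceeds $\tau_g=\alpha w_g\sum_hv_h/G$, which is $\alpha$
for unit weights.

We recall four dependence conditions of \cite{B}, keeping their labels. In
D3--D5, $j$ is any true null and $g$ is its group.
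\begin{itemize}
\item[D2] The $p$-values within each group are independent.
\item[D3] $\bm p$ is PRDS with respect to $p_j$.
\item[D4] For each non-decreasing set $D$, the conditional probability of
$\bm p\in D$, given all the $p$-values of group $g$, is non-decreasing in $p_j$.
\item[D5] $(p_j,\bm p^{-g})$ is PRDS with respect to $p_j$.
\end{itemize}
Our upper bounds need only the following consequences.
\begin{itemize}
\item[E1] Inequality (\ref{DC}) holds for each true null $j$ and each
non-increasing function $F$ of $\bm p$.
\item[E2] For each set $A$ of true nulls within one group, $\bm p_A$ has
independent coordinates, and $\PP{\bm p\in D\mid\bm p_A=\bm x}$ has a
non-decreasing version for each non-decreasing set $D$.
\item[E3] Inequality (\ref{DC}) holds for each $g$, each true null $j$ in group
$g$, and each non-increasing function $F$ of $\bm p^{-g}$.
\end{itemize}
By the fact quoted after (\ref{DC}), D3 implies E1 and D5 implies E3.
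Conditions D2 and D4 imply E2, by integrating out the $p$-values of the group
that lie outside $A$.

\subsection{FDR control for general combining functions}
\begin{thm}\label{main}
Apply a procedure which is self-consistent at level $\alpha$ to
$P_1,\dots,P_G$. Then
\begin{equation}\label{bound}
\FDR_v\le\frac\alpha G\sum_{g\in\cG_0}v_gw_gC_g
\end{equation}
in each of the following cases.
\begin{enumerate}
\item E1 holds, the procedure is non-increasing or concordant, and each
$\varphi_A$ is bounded below by a star-shaped function valid for
$\mathcal D_{|A|}$. Here $C_g=1$.
\item E2 holds, the procedure is non-increasing or concordant, and the
combining functions are arbitrary. Here $C_g=\max_A\kappa_{\tau_g}(\varphi_A)$,
over the sets $A$ in (\ref{PC}) for group $g$.
\item E3 holds, the procedure is concordant, and each $\varphi_A$ is bounded
below by a star-shaped function valid for $\mathcal A_{|A|}$. Here $C_g=1$.
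\end{enumerate}
In particular, $\FDR_v\le\alpha$ in cases 1 and 3, and in case 2 if the
combining functions are safe.
\end{thm}

Each item contains the corresponding item of \cite[Theorem 3.1]{B}. There,
$\varphi_A$ is the smallest level at which a within-group self-consistent
procedure makes a rejection. Self-consistency forces $\varphi_A\ge\psi_S$ in the
first item. It forces $\varphi_A\ge\hat\pi_0\psi_S$ in the second, where
$\hat\pi_0$ estimates the proportion of nulls, and such functions are safe by
Theorem \ref{specific} below. The third item uses Bonferroni's function.

\begin{remark}
Combined $p$-values are allowed to exceed one. If $\tau_g<1$, the proof is
unchanged when $P_g$ is truncated at one.
\end{remark}

\subsection{Sharpness and necessity}
For star-shaped functions, the validity required in items 1 and 3 is also
necessary, as the case $G=1$ shows. Item 2 is sharp for every combining
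function, even under the stronger conditions D2 and D4.

\begin{thm}\label{sharp}
Let $\varphi$ be a combining function of $k$ variables.
\begin{enumerate}
\item Consider all $G$ and all models satisfying D2 and D4 in which
$\cG_0\neq\emptyset$ and each group in $\cG_0$ has size $k$, has $u_g=1$, and is
combined by $\varphi$. For unweighted BH at level $\alpha\in(0,1)$, the supremum
of $\FDR/(\alpha|\cG_0|/G)$ equals $\kappa_\alpha(\varphi)$. If the level and the
prior weights also vary, the supremum of $\FDR/\alpha$ equals $\kappa(\varphi)$.
\item If $\varphi$ is exact and $\tau\in(0,1]$, the following are equivalent.
\begin{itemize}
\item[(a)] $\kappa_\tau(\varphi)=1$.
\item[(b)] For each non-increasing set $B$,
$\mu_t(B)=\PP{\bm U\in B\mid\varphi(\bm U)\le t}$ is non-increasing in
$t\in(0,\tau]$.
\item[(c)] Unweighted BH has $\FDR\le\alpha$ for all $\alpha<\tau$, in all models
satisfying D2 and D4 in which each group consists of $k$ uniform null $p$-values
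combined by $\varphi$.
\end{itemize}
\end{enumerate}
\end{thm}

The implication from (b) to (a) is the telescoping argument of
\cite{BY01,BR08}. The new assertion in item 2 is that (b) is necessary.

\subsection{Results for specific combining functions}
A real random variable $Y$ has an \emph{increasing failure rate} (IFR) if, for
each $d>0$, the ratio $\PP{Y>y+d}/\PP{Y>y}$ is non-increasing in $y$ where its
denominator is positive.

\begin{thm}\label{specific}
Let $k\ge2$.
\begin{enumerate}
\item The following combining functions are safe.
\begin{itemize}
\item[(a)] Any $\varphi\ge\hat\pi_0\psi_S$, where $\hat\pi_0>0$ is non-decreasing
and $\EE{1/\hat\pi_0(\bm U_{0,j})}\le1$ for all $j$. Here $\bm U_{0,j}$ is $\bm U$
with its $j$th coordinate set to zero.
\item[(b)] The exact $p$-value of $\sum_jh_j(x_j)$, where each $h_j$ is continuous
and strictly decreasing and each $h_j(U_j)$ is IFR.
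\item[(c)] The exact $p$-value of $-\sum_ic_i\log x_{(i)}$, where the $c_i\ge0$
are not all zero.
\end{itemize}
\item The power mean method of order $r$ is safe if and only if $r\notin(-2,0)$.
\item For the power mean methods with $-2<r<0$, the Cauchy combination and higher
criticism, $\kappa_\tau(\varphi)>1$ for every $\tau>0$, and
$\kappa_\tau(\varphi)\to1$ as $\tau\to0$.
\end{enumerate}
\end{thm}

The condition in 1(a) is that of \cite{BR09,B}. The condition in 1(b) holds if
$h_j(U_j)$ has a log-concave density, and more generally if
$y\mapsto h_j(e^{-y})$ is concave, since then $h_j(U_j)$ has a log-concave
survival function. It covers the methods of Fisher, Stouffer and Pearson with
arbitrary positive study weights. It also covers $h_j(x)=-x^r$ for all $r>0$,
although the density is not log-concave when $r>1$. Item 1(c) covers Tippett's
method, every single order statistic, and the rank truncated product \cite{DK}.

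\section{The meta-analysis setting}\label{sec-meta}
\subsection{Preliminaries}
Now $G$ features are tested in $n$ studies, and the $n$ $p$-values of a feature
form a group. As in \cite{BH08,B}, we assume:
\begin{itemize}
\item[M1] The studies are independent, and the vector of $p$-values of each study
is PRDS with respect to each of its null $p$-values.
\end{itemize}
This implies E2. Indeed, given $\bm p_A=\bm x$, the studies remain independent,
and the conditional distribution of study $j\in A$ depends only on $x_j$ and is
stochastically non-decreasing in it. Integrating over study $j$ first shows that
$\PP{\bm p\in D\mid\bm p_A=\bm x}$ is non-decreasing in $x_j$.

\subsection{Multiple testing in the meta-analysis setting}
Although M1 is much more restrictive than E2, the unsafe methods of Theorem
\ref{specific} fail here too.

\begin{thm}\label{meta}
Let $k=n-u+1\ge2$, and test $H_0^{u/n}$ for each feature using (\ref{PC}) with
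$\varphi_A=\varphi$.
\begin{enumerate}
\item If M1 holds and $\varphi$ is safe, every self-consistent procedure which is
non-increasing or concordant has
$\FDR_v\le(\alpha/G)\sum_{g\in\cG_0}v_gw_g\le\alpha$.
\item Let $\varphi$ be a power mean method with $-2<r<0$, the Cauchy combination,
or higher criticism. There are arbitrarily small $\alpha$ for which unweighted BH
has $\FDR>\alpha$ in some model satisfying M1, with two features and uniform null
$p$-values.
\end{enumerate}
Consequently, BH with the power mean method of order $r$ controls the FDR at all
levels and in all models satisfying M1 if and only if $r\le-2$ or $r\ge0$.
\end{thm}

Item 1 extends \cite[Theorem 4.1]{B}, and removes the uniformity assumption made
there for Fisher's and Stouffer's methods. For the methods in item 2, Theorems
\ref{main} and \ref{specific} show that BH has $\FDR\le(1+o(1))\alpha$ as
$\alpha\to0$ with $k$ fixed, uniformly over $G$ and over all models satisfying M1.
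No such statement holds for general combinations.

\begin{thm}\label{collapse}
There is an exact symmetric combining function $\varphi$ of two variables with
the following property. For all $\alpha,\varepsilon\in(0,1)$ there is a model
satisfying M1, with two studies, all hypotheses null and all $p$-values uniform,
in which unweighted BH at level $\alpha$, applied to the combined $p$-values, has
$\FDR>1-\varepsilon$.
\end{thm}

\subsection{Lower bounds on the extent of replicability}
Let $\ell_g$ be the number of studies in which feature $g$ is non-null. The
procedure of \cite{BHY09}, as generalized in \cite{B}, selects a set
$\mathcal S=\mathcal S(\bm p)$ of features. For $g\in\mathcal S$ it reports
$$\hat\ell_g=\max\left\{u:\ P_g^{1/n},\dots,P_g^{u/n}\le
\alpha w_g|\mathcal S|_v/G\right\},\qquad\max\emptyset=0.$$
The next result extends item 1 of \cite[Theorem 4.2]{B} to all safe functions.

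\begin{corollary}\label{rep}
Assume M1, and let all the combining functions be safe. Suppose that for each $g$,
on the event $g\in\mathcal S$, the volume $|\mathcal S|_v$ equals a
non-increasing, finitely valued function of $\bm p$. Then
$$\EE{\frac{\sum_{g\in\mathcal S}v_g\ind\{\hat\ell_g>\ell_g\}}{|\mathcal S|_v}}
\le\alpha.$$
\end{corollary}

\section{Technical remarks and key lemmas}\label{sec-lemmas}
As in \cite{BR08,pfilter,B}, the upper bounds come from an inequality for one
null group tested at a random level.

\begin{lem}\label{key}
Let $A$ be a set of $k$ true nulls in group $g$. Let $V=F(\bm p)$, where $F$ is
non-increasing and has finitely many values, all in $[0,\tau]$. For a combining
function $\psi$, put $I=\EE{\ind\{\psi(\bm p_A)\le V\}/V}$.
\begin{enumerate}
\item Under E1, $I\le1$ if $\psi$ is star-shaped and valid for $\mathcal D_k$.
\item Under E2, $I\le\kappa_\tau(\psi)$.
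\item Under E3, $I\le1$ if $\psi$ is star-shaped and valid for $\mathcal A_k$,
and $F$ depends only on $\bm p^{-g}$.
\end{enumerate}
\end{lem}

Items 1 and 3 are proved by a change of measure which turns the random level into
a fixed one.

To verify condition (b) of Theorem \ref{sharp}, call a pair $(\bm Z,S)$ of a
random vector and a real random variable \emph{tail monotone} if the conditional
distribution of $\bm Z$ given $S>s$ is stochastically non-decreasing in $s$, on
the range where $\PP{S>s}>0$. Efron's theorem and its extensions
\cite{Efron,SW,PN} start from conditioning on the value of a sum. We need only
condition on its tail, and for this weaker assumptions suffice.

\begin{lem}\label{tail}
Let $(\bm Z,S)$ be tail monotone, and let $Y$ be IFR and independent of it.
\begin{enumerate}
\item If $S$ is IFR, then $Y+S$ is IFR and $((Y,\bm Z),Y+S)$ is tail monotone.
\item If $Y$ is exponential and $Y+S$ is IFR, then $((Y,\bm Z),Y+S)$ is tail
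monotone.
\end{enumerate}
\end{lem}

Closure of the IFR class under convolution is classical \cite{BMP}. The boundary
$r=-2$ comes from the next lemma.

\begin{lem}\label{pareto}
Let $X_1,X_2,\dots$ be independent with $\PP{X_j>x}=x^{-\gamma}$ for $x\ge1$, and
let $S_k=X_1+\dots+X_k$, where $k\ge2$.
\begin{enumerate}
\item If $0<\gamma\le1/2$, then $\log S_k$ is IFR.
\item If $\gamma>1/2$, there are arbitrarily large $s$ with
$\PP{S_{k-1}>s-1}/\PP{S_k>s}<(k-1)/k$.
\end{enumerate}
\end{lem}

The index $1/2$ is a known threshold in related problems. Simon \cite{Simon}
showed that the logarithm of a positive stable variable has a log-concave density
exactly when the index is at most $1/2$. The same threshold appears for Pareto
losses in risk sharing \cite{Risk}. We do not use these results. The last lemma
gives the failures in Theorems \ref{specific} and \ref{meta}.

\begin{lem}\label{fail}
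Let $k\ge2$, and let $\varphi$ be a power mean method with $-2<r<0$, the Cauchy
combination, or higher criticism. For every $\tau\in(0,1]$ there are
$\alpha\in(0,\tau)$ and $y\in(0,1)$ such that $B=\{\bm x:x_1\le y\}$ satisfies
$\mu_\alpha(B)>\mu_{\alpha/2}(B)$.
\end{lem}

\section{Discussion}\label{sec-disc}
Under independence within groups, FDR control is decided by a property of the
combining function alone. For an exact function, stronger combined evidence must
make the whole vector of null $p$-values stochastically smaller. This explains
the failure of the harmonic mean and of the Cauchy combination. An extremely small
combined $p$-value is typically caused by one study, and says little about the
others. A moderately small one says more about them, and dependence within those
studies can exploit the difference.

Several questions remain open. We have not computed $\kappa_\alpha$ for the unsafe
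methods in common use. A bound uniform in $k$ would be useful, since BH at level
$\alpha/\kappa_\alpha(\varphi)$ has FDR at most $\alpha$. Our counterexamples are
not Gaussian, and we do not know whether these methods fail for one-sided tests
with positively correlated Gaussian statistics. (The Gaussian failure of BH found
in \cite{Dob} concerns two-sided elementary tests, and is a different
phenomenon.) Finally, we do not know whether validity for $\mathcal D_k$ in item 1
of Theorem \ref{main} can be replaced by validity under PRDS when D3 is assumed.

\appendix
\section{Proofs}
We first derive the theorems from the lemmas, and then prove the lemmas. Three
standard facts are used.
\begin{itemize}
\item Harris' inequality \cite{Harris}: two bounded non-decreasing functions of
independent random variables have non-negative covariance.
\item If $X_1,\dots,X_k$ are i.i.d.\ with a regularly varying right tail, then
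$\PP{\sum_jX_j>s}\sim k\PP{X_1>s}$ as $s\to\infty$ \cite[VIII.8]{Feller}.
\item For non-increasing $\theta:[0,1]\to[0,\infty)$,
\begin{equation}\label{onedim}
\int_0^1\frac{\ind\{x\le\theta(x)\}}{\theta(x)}\,dx\le1.
\end{equation}
Indeed, $\{x:x\le\theta(x)\}$ is an interval with endpoints $0$ and $c$, and
$\theta\ge c$ on $[0,c)$.
\end{itemize}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{rep}}
Fix $g\in\cG_0$ and a set $A$ of $n_g-u_g+1$ true nulls in group $g$. The combined
$p$-values are non-decreasing in $\bm p$. Hence there is a non-increasing, finitely
valued function $N_g$ with $|\cR|_v=N_g(\bm p)$ whenever $g\in\cR$. We may take
$0\le N_g\le\sum_hv_h$, and for a concordant procedure $N_g$ depends only on
$\bm p^{-g}$.

Put $V=\alpha w_gN_g(\bm p)/G\le\tau_g$. If $g\in\cR$, self-consistency gives
$\varphi_A(\bm p_A)\le P_g\le V$. Therefore
$$\EE{\frac{\ind\{g\in\cR\}}{|\cR|_v}}
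\le\frac{\alpha w_g}G\,\EE{\frac{\ind\{\varphi_A(\bm p_A)\le V\}}V}
\le\frac{\alpha w_g}G\,C_g.$$
The last step is Lemma \ref{key}, applied to $\varphi_A$ in case 2 and to its
star-shaped lower bound in cases 1 and 3. Multiplying by $v_g$ and summing gives
(\ref{bound}).

For the corollary, if $g\in\mathcal S$ and $\hat\ell_g>\ell_g$, then $\ell_g<n$ and
$P_g^{(\ell_g+1)/n}\le\alpha w_g|\mathcal S|_v/G$. Let $A$ be the set of the
$n-\ell_g$ true nulls of feature $g$. The same argument bounds the contribution of
$g$ by $\alpha v_gw_g/G$, and these bounds sum to at most $\alpha$. \qed

\subsection{Proof of Theorem \ref{sharp}}
\paragraph{Proof of item 1.}
The upper bounds follow from Theorem \ref{main}. For the lower bounds, fix $f$ as
in (\ref{kappa}), and let $I(f)$ be the expectation there. We may assume $f>0$,
since replacing the value zero by a sufficiently small positive value does not
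decrease $I(f)$.

Let group 1 be null, with $p$-values $\bm U$. Let groups $2,\dots,G$ be non-null
singletons with $P_g=\ind\{g>N(\bm U)\}$, where $N$ is a non-increasing function
with values in $\{1,\dots,G\}$. Then $\bm p$ is a non-decreasing function of
$\bm U$, so D2 and D4 hold.

For unweighted BH and $f\le\alpha$, take $N=\lceil Gf/\alpha\rceil$. On the event
$\varphi(\bm U)\le f(\bm U)$, BH rejects exactly the groups $1,\dots,N(\bm U)$.
Hence
$$\frac{\FDR}{\alpha/G}\ge
\EE{\frac{\ind\{\varphi(\bm U)\le f(\bm U)\}}{f(\bm U)+\alpha/G}}
\longrightarrow I(f)\qquad(G\to\infty).$$

For weighted BH, fix $\eta\in(0,1/2)$. Take $N=\lceil f/((1-\eta)\alpha)\rceil$,
$G\ge\max(2,\max N)$, unit penalty weights, $w_1=(1-\eta)G$, and
$w_g=\eta G/(G-1)<1$ for $g\ge2$. On the same event, exactly the groups
$1,\dots,N(\bm U)$ are again rejected. Thus
$\liminf_{\alpha\to0}\FDR/\alpha\ge(1-\eta)I(f)$. Let $\eta\to0$ and take the
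supremum over $f$.

\paragraph{Proof of item 2.}
Theorem \ref{main} shows that (a) implies (c).

Assume (b). Let $t_1<\dots<t_L\le\tau$ be the positive values of $f$, and put
$B_l=\{f\ge t_l\}$ and $B_{L+1}=\emptyset$. By exactness and (b),
$$I(f)=\sum_{l=1}^L\{\mu_{t_l}(B_l)-\mu_{t_l}(B_{l+1})\}
=\mu_{t_1}(B_1)+\sum_{l=2}^L\{\mu_{t_l}(B_l)-\mu_{t_{l-1}}(B_l)\}\le1.$$
This proves (a).

To show that (c) implies (b), we use the following construction. Let $B,B'$ be
non-increasing sets, and put $\xi=\ind_B-\PP{\bm U\in B}$ and
$\xi'=\ind_{B'}-\PP{\bm U\in B'}$. Let $(\bm X,\bm X')$ have the density
\begin{equation}\label{density}
1+\xi(\bm x)\xi'(\bm x')\qquad\text{on }[0,1]^k\times[0,1]^k.
\end{equation}
Both marginals are uniform on the cube. For a non-decreasing set $D$,
$$\PP{(\bm X,\bm X')\in D\mid\bm X=\bm x}
=\int\ind_D(\bm x,\bm x')\{1+\xi(\bm x)\xi'(\bm x')\}\,d\bm x'.$$
Increasing $\bm x$ inside $\ind_D$ does not decrease the integral. Neither does
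increasing $\bm x$ inside $\xi$, because $\xi$ is non-increasing and
$\int\ind_D(\bm x,\bm x')\xi'(\bm x')\,d\bm x'\le0$ by Harris' inequality. The same
holds when conditioning on $\bm X'$. So D2 and D4 hold if $a$ null groups receive
the $p$-values $\bm X$ and $G-a$ null groups receive $\bm X'$, where $0<a<G$.

Put $s=\alpha a/G$, $s'=\alpha-s$, $P=\varphi(\bm X)$ and $P'=\varphi(\bm X')$. BH
makes a rejection if and only if $P\le s$, or $P'\le s'$, or
$\max(P,P')\le\alpha$. Therefore
$$\FDR=s+s'-\PP{P\le s,\,P'\le s'}+\PP{s<P\le\alpha,\ s'<P'\le\alpha}.$$
Let $J(t)$ and $K(t)$ be the integrals of $\xi$ and $\xi'$ over $\{\varphi\le t\}$.
The constant term in (\ref{density}) contributes $ss'$ to both probabilities, so
\begin{equation}\label{excess}
\FDR-\alpha=\{J(\alpha)-J(s)\}\{K(\alpha)-K(s')\}-J(s)K(s').
\end{equation}

Suppose that (b) fails for $B$. Since $\mu_t(B)$ is continuous in $t$, there are
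$0<s<\alpha<\tau$ with $s/\alpha=a/G$ rational and $\mu_s(B)<\mu_\alpha(B)$. Take
$B'=\{\varphi\le\alpha\}$. Then $K(t)=(1-\alpha)t$ for $t\le\alpha$, while
$J(t)=t\{\mu_t(B)-\PP{\bm U\in B}\}$. By (\ref{excess}),
$$\FDR-\alpha=(1-\alpha)\{sJ(\alpha)-\alpha J(s)\}
=(1-\alpha)\alpha s\{\mu_\alpha(B)-\mu_s(B)\}>0.$$
Thus (c) fails. \qed

\subsection{Proof of Theorem \ref{specific}}
\paragraph{Proof of item 1.}
For (a) we adapt the argument of \cite{pfilter,B}. Fix $f$. Let $R(\bm x)$ be the
largest $i$ with $x_{(i)}\le if(\bm x)/(k\hat\pi_0(\bm x))$, or zero if there is
none. Both $R$ and $\theta=Rf/(k\hat\pi_0)$ are non-increasing. If
$\varphi(\bm x)\le f(\bm x)$, then $R\ge1$ and at least $R$ coordinates are at most
$\theta$. Hence
$$\frac{\ind\{\varphi(\bm x)\le f(\bm x)\}}{f(\bm x)}
\le\sum_{j=1}^k\frac1{k\hat\pi_0(\bm x_{0,j})}\,
\frac{\ind\{x_j\le\theta(\bm x)\}}{\theta(\bm x)}.$$
Integrate the $j$th term over $x_j$ first, using (\ref{onedim}). Each term has
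integral at most $1/k$, which proves (a).

By Theorem \ref{sharp} with $\tau=1$, the exact $p$-value of $T$ is safe if
$(-\bm U,T(\bm U))$ is tail monotone. The pair $(Y,Y)$ is tail monotone for any
real $Y$. By induction from item 1 of Lemma \ref{tail}, a vector of independent IFR
variables and its sum form a tail monotone pair. Applied to the $h_j(U_j)$, this
proves (b).

For (c), use R\'enyi's representation $-\log U_{(i)}=\sum_{j=i}^kE_j/j$, where the
$E_j$ are independent standard exponential variables. Then
$T(\bm U)=\sum_j(c_1+\dots+c_j)E_j/j$. Variables with a zero coefficient are
independent of $T(\bm U)$ and of the other $E_j$, so $(\bm E,T(\bm U))$ is tail
monotone. The vector $-\bm U$ is an independent random permutation of
non-decreasing functions of $\bm E$, and (c) follows.

\paragraph{Proof of item 2.}
Item 1(b) covers $0\le r<\infty$, item 1(c) covers $r=\pm\infty$, and item 3 covers
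$-2<r<0$. Let $-\infty<r\le-2$. The variables $X_j=U_j^r$ are as in Lemma
\ref{pareto}, with $\gamma=-1/r\le1/2$. It suffices to show that
$((X_1,\dots,X_k),S_k)$ is tail monotone. We use induction, the case $k=1$ being
trivial.

The $\log X_j$ are exponential with rate $\gamma$. By lack of memory,
$(X_1,\dots,X_k)$ is distributed as an independent random permutation of
\begin{equation}\label{minrep}
e^{Y}(1,X_1',\dots,X_{k-1}'),
\end{equation}
where $Y$ is exponential with rate $k\gamma$, and the $X_j'$ are independent copies
of $X_1$, independent of $Y$. Put $S=\log(1+\sum_jX_j')$. The pair $(\bm X',S)$ is
tail monotone by the induction hypothesis. The sum $Y+S$ is distributed as
$\log S_k$, which is IFR by Lemma \ref{pareto}. By item 2 of Lemma \ref{tail},
$((Y,\bm X'),Y+S)$ is tail monotone. Since (\ref{minrep}) is non-decreasing in
$(Y,\bm X')$, the induction is complete.

\paragraph{Proof of item 3.}
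Lemma \ref{fail} and Theorem \ref{sharp} give $\kappa_\tau>1$. For the limit, write
$\bm x^{-j}$ for $\bm x$ without $x_j$. For small $t>0$ we shall find a positive
function $\theta(t,\cdot)$, non-decreasing in $t$, such that
\begin{itemize}
\item $\varphi(\bm x)\le t$ implies $x_j\le\theta(t,\bm x^{-j})$ for some $j$, for
almost all $\bm x$;
\item $\theta(t,\cdot)/t$ is uniformly bounded and tends to $1/k$ pointwise on
$(0,1)^{k-1}$ as $t\to0$.
\end{itemize}
Given such a function, set $\theta(0,\cdot)=0$ and apply (\ref{onedim}) to
$x_j\mapsto\theta(f(\bm x),\bm x^{-j})$. This gives
$$\kappa_\tau(\varphi)\le k\,\EE{\sup_{0<t\le\tau}\theta(t,\bm U^{-1})/t},$$
and the right side tends to one by dominated convergence.

For the power means and the Cauchy combination, put $X_j=x_j^r$ or
$X_j=\cot(\pi x_j)$, and let $\bar F$ be the null survival function of $X_j$. The
event $\varphi\le t$ is $\sum_jX_j\ge s$, where $s=s(t)$ satisfies
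$t\sim k\bar F(s)$. Take
$$\theta(t,\bm x^{-j})
=\bar F\Big(\max\Big\{\max_{i\ne j}X_i,\ s-\sum_{i\ne j}X_i\Big\}\Big).$$
The first property holds with $j$ the index of the largest $X_j$. The second holds
because $\bar F$ is regularly varying and its argument is at least $s/k$.

For higher criticism, each term of the maximum is strictly decreasing in
$x_{(i)}$. So for large $z$, $T\ge z$ holds exactly when $x_{(i)}\le b_i$ for some
$i$, where
\begin{equation}\label{HCb}
b_1<\dots<b_k,\qquad b_i\sim i^2/(kz^2)\quad(z\to\infty).
\end{equation}
The corresponding level is $t\sim kb_1$. With $m_j=\min_{i\ne j}x_i$, take
$\theta=\max(b_1,\,m_j\ind\{m_j\le b_k\})$. The first property holds with $j$ the
index of the smallest coordinate, and the second follows from (\ref{HCb}). \qed

\subsection{Proof of Theorem \ref{meta}}
Item 1 follows from Theorem \ref{main}, since M1 implies E2.

For item 2, take $\alpha$ and $B=\{x_1\le y\}$ from Lemma \ref{fail}. In the first
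$k$ studies, give the two features the null $p$-values $\bm X$ and $\bm X'$ from
(\ref{density}), with $B'=B$. The density involves only $x_1$ and $x_1'$. So the
studies are independent, the first is PRDS by the argument following
(\ref{density}), and the others have independent $p$-values. In the remaining $u-1$
studies, let both features be non-null with $p$-value zero.

Both partial conjunction nulls are true, and their $p$-values are $\varphi(\bm X)$
and $\varphi(\bm X')$. With $s=s'=\alpha/2$ and $K=J$, formula (\ref{excess}) becomes
$$\FDR-\alpha=J(\alpha)\{J(\alpha)-2J(\alpha/2)\}.$$
Here $J(\alpha)-2J(\alpha/2)=\alpha\{\mu_\alpha(B)-\mu_{\alpha/2}(B)\}>0$, and
$J(\alpha/2)\ge0$ by Harris' inequality. Hence $\FDR>\alpha$. The final assertion
follows from Theorem \ref{specific}. \qed

\subsection{Proof of Theorem \ref{collapse}}
\paragraph{The combining function.}
For integers $\nu\ge2$ and $1\le l\le\nu$, put $a_{\nu l}=2^{-\nu^2+2l}$ and
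$b_{\nu l}=2^{-\nu^2-l}$. Define
$$\varphi_*(\bm x)=\inf\big(\{1\}\cup
\{4a_{\nu l}b_{\nu l}:\ x_{(2)}\le a_{\nu l},\ x_{(1)}\le b_{\nu l}\}\big).$$
This function is symmetric and non-decreasing. The products $a_{\nu l}b_{\nu l}$ are
distinct powers of two, so for $0<t<1$,
$$\PP{\varphi_*(\bm U)\le t}
\le\sum_{4a_{\nu l}b_{\nu l}\le t}2a_{\nu l}b_{\nu l}\le t.$$

Put $T=-\varphi_*\cdot\{1+(x_1+x_2)/4\}$. On $(0,1)^2$ the values of $\varphi_*$ are
powers of two. Hence $T(\bm U)$ has a continuous distribution, and
$T(\bm U)\ge T(\bm x)$ implies $\varphi_*(\bm U)\le\varphi_*(\bm x)$. The exact
$p$-value $\varphi$ of $T$ therefore satisfies $\varphi\le\varphi_*$ on $(0,1)^2$.
It suffices to find a model in which BH, applied with $\varphi_*$, makes a rejection
with probability greater than $1-\varepsilon$.

\paragraph{A family of PRDS studies.}
Let $\bm\omega=(\omega_e)$ be finitely many independent Bernoulli variables with
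mean $\theta\in(0,1)$, and let $0=c_0<c_1<\dots<c_L\le\theta^L$. Assign to each
feature index sets $J_1\supseteq\dots\supseteq J_L$ of size at most $L$. Given
$\bm\omega$, let the $p$-values be independent. The $p$-value of a feature has
density $\prod_{e\in J_l}(\omega_e/\theta)$ on $(c_{l-1},c_l]$, and the remaining
mass is spread uniformly over $(c_L,1]$. That mass is non-negative because
$c_L\theta^{-L}\le1$. Each product has mean one, so each $p$-value is marginally
uniform.

The conditional distribution functions are non-decreasing in $\bm\omega$. Hence,
for a non-decreasing set $D$, $\PP{\bm p\in D\mid p_i=x,\bm\omega}$ is non-decreasing
in $x$ and non-increasing in $\bm\omega$.

Given $p_i=x\in(c_{l-1},c_l]$, the coordinates of $\bm\omega$ in $J_l$ equal one, and
the others keep their original distribution. Given $p_i=x>c_L$, the distribution of
$\bm\omega$ is reweighted by a non-increasing function, which makes it
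stochastically smaller by Harris' inequality. Thus the conditional distribution of
$\bm\omega$ is stochastically non-increasing in $x$. Together with the previous
paragraph, this shows that the study is PRDS with respect to each of its $p$-values.

\paragraph{The two studies.}
Put $\lambda=\alpha/11$, and choose $L$ with $e^{-L\lambda}<\varepsilon$. Let $K$ and
$N$ be large integers, and put $\theta=\sqrt{\lambda/K}$. Choose $\nu\ge\max(L,2)$ so
that $a_{\nu L}\le\theta^L$. Write $a_l=a_{\nu l}$ and $b_l=b_{\nu l}$ for
$1\le l\le L$, and set $a_0=b_{L+1}=0$.

There are $N$ features of each type $(i_1,\dots,i_L)\in\{1,\dots,K\}^L$. Build two
independent studies as above, from $L\times K$ Bernoulli arrays $\bm\omega$ and
$\bm\omega'$:
\begin{itemize}
\item in study 1, the interval $I_l=(a_{l-1},a_l]$ has index set $\{(m,i_m):m\ge l\}$;
\item in study 2, the interval $I_l'=(b_{l+1},b_l]$ has index set $\{(m,i_m):m\le l\}$.
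\end{itemize}
In both studies the index sets grow as the intervals approach zero, so M1 holds.

Condition on $(\bm\omega,\bm\omega')$ and let $N\to\infty$. By the law of large
numbers, the fraction of features whose pair of $p$-values lies in $I_l\times I_l'$
tends to $|I_l||I_l'|Z_l$, where
$$Z_l=\prod_{m<l}\frac{\sum_i\omega'_{mi}}{K\theta}\cdot
\frac{\sum_i\omega_{li}\omega'_{li}}{\lambda}\cdot
\prod_{m>l}\frac{\sum_i\omega_{mi}}{K\theta}.$$
These features have $\varphi_*\le4a_lb_l$, and $|I_l||I_l'|\ge\frac38a_lb_l$. If
$Z_l>32/(3\alpha)$, their fraction eventually exceeds $4a_lb_l/\alpha$, and then BH
makes a rejection. Consequently
$$\liminf_{N\to\infty}\FDR\ge\PP{\max_lZ_l>32/(3\alpha)}.$$

The right side does not depend on $\nu$. As $K\to\infty$, we have $K\theta\to\infty$,
so the two outer products tend to one in probability. The sums
$\sum_i\omega_{li}\omega'_{li}$ are independent $\mathrm{Binomial}(K,\lambda/K)$
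variables, and at least one of them is positive with probability tending to
$1-e^{-L\lambda}$. Since $1/\lambda=11/\alpha>32/(3\alpha)$, the right side exceeds
$1-\varepsilon$ for large $K$. Fix such a $K$, and then take $N$ large. \qed

\subsection{Proof of Lemma \ref{key}}
\paragraph{Proof of items 1 and 3.}
Let $\delta\in(0,1)$ be smaller than every positive value of $F$. Define a
probability measure on $[0,1]^k$ by
$$Q(B)=\EE{\frac\delta V\,\ind\{V>0,\ \delta\bm p_A/V\in B\}}
+c\,\ind\{(1,\dots,1)\in B\},$$
where $c\ge0$ makes the total mass one. Since $\psi$ is star-shaped,
$\psi(\bm p_A)\le V$ implies $\psi(\delta\bm p_A/V)\le\delta$ when $V>0$. Hence
$\delta I\le Q(\psi\le\delta)$. It is enough to show that $Q\in\mathcal A_k$ in item
3 and $Q\in\mathcal D_k$ in item 1, because validity then gives
$Q(\psi\le\delta)\le\delta$.

In item 3, E3 gives, for $0<t<1$,
$$Q(x_j\le t)=t\,\EE{\frac{\ind\{p_j\le tV/\delta\}}{tV/\delta}}\le t.$$

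In item 1, let $f\ge0$ be non-increasing on $[0,1]^k$. If $f(1,\dots,1)\ge1$, then
$f\ge1$ everywhere, and $\int\ind\{x_j\le f\}/f\,dQ\le1$. Otherwise the added atom
contributes nothing, and
$$\int\frac{\ind\{x_j\le f\}}f\,dQ
=\EE{\frac{\ind\{p_j\le\tilde F(\bm p)\}}{\tilde F(\bm p)}},\qquad
\tilde F(\bm p)=\frac V\delta\,f\Big(\frac{\delta\bm p_A}V\Big),$$
with $\tilde F=0$ where $V=0$. As $\bm p$ increases, $V$ decreases and
$\delta\bm p_A/V$ increases. So $\tilde F$ is non-increasing, and E1 bounds the
expectation by one.

\paragraph{Proof of item 2.}
Let $t_1<\dots<t_L$ be the positive values of $F$. By E2, the functions
$W_l(\bm x)=\PP{V\ge t_l\mid\bm p_A=\bm x}$ have non-increasing versions. Taking
successive minima, we may assume $W_1\ge\dots\ge W_L$ everywhere. For $z\in(0,1)$
put
$$f_z(\bm x)=\max\{t_l:W_l(\bm x)\ge z\},\qquad\max\emptyset=0.$$
Each $f_z$ is non-increasing.

Let $\bm q(\bm x)=(q_j(x_j))_{j\in A}$, where $q_j$ is the quantile function of $p_j$.
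This map is non-decreasing, and $\bm q(\bm x)\ge\bm x$ by validity of the $p_j$. If
$\zeta$ is uniform and independent of $\bm U$, then $(\bm p_A,V)$ has the same
distribution as $(\bm q(\bm U),f_\zeta(\bm q(\bm U)))$. Since
$\psi(\bm q(\bm U))\ge\psi(\bm U)$,
$$I\le\int_0^1\EE{\frac{\ind\{\psi(\bm U)\le f_z(\bm q(\bm U))\}}
{f_z(\bm q(\bm U))}}dz\le\kappa_\tau(\psi),$$
as required. \qed

\subsection{Proof of Lemma \ref{tail}}
Let $\bar F$ and $\bar H$ be the survival functions of $Y$ and $S$. Let $Y_s$ have
the conditional distribution of $Y$ given $Y+S>s$. Fix $s<s'$ with $\PP{Y+S>s'}>0$.
We first prove the stochastic inequalities
\begin{equation}\label{two}
s-Y_s\le_{\rm st}s'-Y_{s'},\qquad Y_s\le_{\rm st}Y_{s'}.
\end{equation}

For $c$ with $\bar F(s'+c)>0$, we have
\begin{align*}
\frac{\PP{Y+S>s,\ Y>s+c}}{\bar F(s+c)}
&=\EE{\frac{\bar F(s+\max(c,-S))}{\bar F(s+c)}},\\
\frac{\PP{Y+S>s,\ Y\le s+c}}{\bar F(s+c)}
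&=\EE{\frac{\bar F(s+\min(c,-S))}{\bar F(s+c)}}-1.
\end{align*}
Since $Y$ is IFR, replacing $s$ by $s'$ does not increase the first quantity and does
not decrease the second. Hence $\PP{Y_{s'}-s'>c}\le\PP{Y_s-s>c}$. This also holds
when $\bar F(s'+c)=0$, so the first inequality in (\ref{two}) follows.

In item 1, $Y_s$ has density proportional to $\bar H(s-y)$ with respect to the
distribution of $Y$. The ratio $\bar H(s'-y)/\bar H(s-y)$ is non-decreasing in $y$,
because $S$ is IFR. This gives the second inequality in (\ref{two}). Moreover,
$$\frac{\PP{Y+S>s+d}}{\PP{Y+S>s}}=\EE{\frac{\bar H(s-Y_s+d)}{\bar H(s-Y_s)}}$$
is non-increasing in $s$ by the first inequality, so $Y+S$ is IFR.

In item 2, if $Y$ has rate $\beta$, then for $y\ge0$,
$$\PP{Y_s>y}=e^{-\beta y}\,\PP{Y+S>s-y}/\PP{Y+S>s}.$$
This is non-decreasing in $s$ because $Y+S$ is IFR. Thus (\ref{two}) holds in both
cases.

Realize $Y_s$ and $Y_{s'}$ by applying their quantile functions to one uniform
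variable. By (\ref{two}), both $Y_s\le Y_{s'}$ and $s-Y_s\le s'-Y_{s'}$ then hold
almost surely. For a bounded non-decreasing $h$, the function
$\Psi(y,b)=\EE{h(y,\bm Z)\mid S>b}$ is non-decreasing in both arguments. Therefore
$$\EE{h(Y,\bm Z)\mid Y+S>s}=\EE{\Psi(Y_s,s-Y_s)}\le\EE{\Psi(Y_{s'},s'-Y_{s'})},$$
and the right side equals $\EE{h(Y,\bm Z)\mid Y+S>s'}$. \qed

\subsection{Proof of Lemma \ref{pareto}}
For $x>0$ put $\bar F_j(x)=\PP{S_j>x+j}$ and $\bar F_0=0$. Thus $\bar F_j$ is the
survival function of a sum of $j$ independent variables $Y_i=X_i-1$, and
$\bar F_1(x)=(1+x)^{-\gamma}$.

\paragraph{Proof of item 1.}
Put $d_j=\bar F_j-\bar F_{j-1}>0$ and $q_j=j\gamma/(x+j)$. By (\ref{minrep}), for
$s>j$,
$$\PP{S_j>s}=j\gamma\,s^{-j\gamma}\int_0^sy^{j\gamma-1}\PP{S_{j-1}>y-1}\,dy,$$
where $S_0=0$. Differentiating gives
\begin{equation}\label{ode}
\bar F_j'=-q_jd_j,\qquad d_j'=q_{j-1}d_{j-1}-q_jd_j,
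\end{equation}
where terms containing $q_0=0$ are omitted. Put $z_j=d_j/d_{j-1}$ for $j\ge2$. We
claim that
\begin{equation}\label{chain}
1>z_2>z_3>\cdots\qquad\text{on }(0,\infty).
\end{equation}
As $x\to0$, we have $1-\bar F_j(x)\sim(\gamma x)^j/j!$, so $z_j\sim\gamma x/(j-1)$.

By (\ref{ode}), $z_2'=q_1-(q_2-q_1)z_2$. For $\zeta(x)=x/(x+2)$,
$$q_1-(q_2-q_1)\zeta=\frac{4\gamma}{(x+2)^2}\le\frac2{(x+2)^2}=\zeta'.$$
This is the only place where $\gamma\le1/2$ is used. It follows that
$(\zeta-z_2)'\ge-(q_2-q_1)(\zeta-z_2)$. Both functions vanish at zero, so
$z_2\le\zeta<1$.

Suppose now that $1>z_2>\dots>z_j$ on $(0,\infty)$, for some $j\ge2$. Put
$W=\log(z_{j+1}/z_j)$, so that $W(0+)=\log((j-1)/j)<0$. For $i\ge1$, the quantities
$$c_i=2q_i-q_{i-1}-q_{i+1}=\frac{2\gamma x}{(x+i-1)(x+i)(x+i+1)}$$
are positive and strictly decreasing in $i$. Since $(\log d_i)'=q_{i-1}/z_i-q_i$,
$$W'=\frac{q_j}{z_{j+1}}-\frac{2q_{j-1}}{z_j}+\frac{q_{j-2}}{z_{j-1}}+c_j.$$
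If $W$ had a zero, then $W'\ge0$ at the first one. At that point $z_{j+1}=z_j<1$,
and $z_{j-1}>z_j$ if $j\ge3$. Hence
$$W'\le-c_{j-1}/z_j+c_j<c_j-c_{j-1}<0,$$
a contradiction. This proves (\ref{chain}).

Put $\rho_j=jd_j/\bar F_j$. Then $1/\rho_k$ is the average of the $k$ ratios
$d_{k-i}/d_k$, $0\le i\le k-1$. By (\ref{chain}), the last ratio is the largest, and
$d_{k-i}/d_k\ge d_{k-1-i}/d_{k-1}$ for $i\le k-2$. Hence $\rho_k\le\rho_{k-1}$. By
(\ref{ode}),
$$\Big(\log\frac{\bar F_{k-1}}{\bar F_k}\Big)'
=\frac{\gamma\rho_k}{x+k}-\frac{\gamma\rho_{k-1}}{x+k-1}\le0.$$
So $\rho_k=k(1-\bar F_{k-1}/\bar F_k)$ is non-decreasing. The failure rate of
$\log S_k$ is zero below $\log k$, and equals $\gamma\rho_k(x)$ at $\log(x+k)$. It is
therefore non-decreasing.

\paragraph{Proof of item 2.}
We must show that $D=\bar F_{k-1}/(k-1)-\bar F_k/k$ is negative at arbitrarily large
points.

First let $1/2<\gamma\le1$, and put
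$$\epsilon(\lambda)=1-\EE{e^{-\lambda Y_1}}
=\lambda\int_0^\infty e^{-\lambda x}(1+x)^{-\gamma}dx.$$
As $\lambda\to0$, we have $\epsilon/\sqrt\lambda\to0$ and $\epsilon/\lambda\to\infty$.
The Laplace transform of $\bar F_j$ is $\{1-(1-\epsilon)^j\}/\lambda$, so that of $D$
satisfies $\hat D(\lambda)\sim\epsilon^2/(2\lambda)$. Thus $\hat D(\lambda)\to0$ and
$\hat D(\lambda)/\lambda\to\infty$.

Suppose that $D\ge0$ on $[x_0,\infty)$. By monotone convergence, $D$ is then
integrable with integral zero. Hence
$$\hat D(\lambda)=\int_0^\infty(e^{-\lambda x}-1)D(x)\,dx
\le\lambda\int_0^{x_0}x|D(x)|\,dx,$$
a contradiction.

Now let $\gamma>1$. Let $\sigma$ and $m$ be the sum and the maximum of
$Y_1,\dots,Y_{k-2}$, both zero if $k=2$, and put $Y=Y_{k-1}$. Singling out the largest
summand, as in \cite{AK}, gives
$$-D(x)=\EE{\bar F_1\big(\max(m,Y,x-\sigma-Y)\big)-\bar F_1\big(\max(m,x-\sigma)\big)}.$$
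Note that $\max(m,x-\sigma)\ge x/(k-1)$. The integrand is thus at least
$-\bar F_1(x/(k-1))$, and it can be negative only if $Y>x/(k-1)$. So its negative part
has expectation $O(x^{-2\gamma})$. For $x\ge5$, on the event
$\{\sigma\le1,\ 1\le Y\le2\}$, which has positive probability, the integrand is at
least $\gamma(1+x)^{-\gamma-1}$. Since $2\gamma>\gamma+1$, we obtain $D(x)<0$ for all
large $x$. \qed

\subsection{Proof of Lemma \ref{fail}}
Put $e_y(t)=\PP{U_1>y\mid\varphi(\bm U)\le t}/(1-y)$. It suffices to find
$y\in(0,1)$ and $t_0\in(0,\tau)$ such that
\begin{equation}\label{dip}
e_y(t_0)<\frac{k-1}k=\lim_{t\to0}e_y(t).
\end{equation}
Indeed, some $\alpha=2^{-i}t_0$ then satisfies $e_y(\alpha)<e_y(\alpha/2)$, which is
the assertion of the lemma.

\paragraph{Power means.}
Let $X_j=U_j^r$, so that $\gamma=-1/r>1/2$. For $t=\PP{S_k>s}$,
$$e_y(t)=\frac1{1-y}\int_y^1\frac{\PP{S_{k-1}>s-x^r}}{\PP{S_k>s}}\,dx.$$
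For fixed $y$, this tends to $(k-1)/k$ as $s\to\infty$. For fixed $s$, it tends to
$\PP{S_{k-1}>s-1}/\PP{S_k>s}$ as $y\to1$. Choose $s$ large as in item 2 of Lemma
\ref{pareto}, and then $y$ close to one. This gives (\ref{dip}).

\paragraph{The Cauchy combination.}
Let $X$ be standard Cauchy. Its survival function satisfies
$1-1/(3s^2)\le\pi s\bar F(s)\le1$ for $s>0$. An average of independent standard Cauchy
variables is standard Cauchy, and $U_1>1/2$ exactly when $\cot(\pi U_1)<0$. So for
$t=\bar F(s)$,
$$e_{1/2}(t)=\frac1{\bar F(s)}\,\EE{\bar F\Big(\frac{ks+|X|}{k-1}\Big)}.$$
This tends to $(k-1)/k$ by dominated convergence. Since $\PP{|X|\ge1}=1/2$, for
$s\ge1$,
$$e_{1/2}(t)\le\frac{k-1}k\cdot\frac{1-1/(2ks+2)}{1-1/(3s^2)}.$$
The right side is less than $(k-1)/k$ for large $s$, which gives (\ref{dip}).

\paragraph{Higher criticism.}
Let the $b_i$ be as in (\ref{HCb}). For $j\in\{k-1,k\}$, let $Q_j$ be the probability
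that, for some $i$, at least $i$ of $j$ independent uniform variables are at most
$b_i$. Separating the cases $i=1$, $i=2$ and $i\ge3$,
\begin{align*}
Q_j&=jb_1-\binom j2b_1^2+\binom j2(b_2-b_1)^2+O(b_1^3)\\
&=jb_1\{1+4(j-1)b_1+o(b_1)\},
\end{align*}
because $b_2\sim4b_1$. When $b_k<1/2$, the level $t=Q_k$ satisfies
$$e_{1/2}(t)=\frac{Q_{k-1}}{Q_k}=\frac{k-1}k\{1-4b_1+o(b_1)\}.$$
This gives (\ref{dip}). \qed

\end{document}
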